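# The Sample Complexity of Streaming Sparse PCA in Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of an $s$-sparse leading eigenvector of a general $d\times d$ covariance matrix, with relative eigengap $\gamma$, from one pass over $n$ subgaussian samples in $O(d)$ space. Kumar and Sarkar attained the minimax error in this model under two hypotheses: a bound on the effective rank $r_{\rm eff}$, and a lower bound on the nonzero entries of the eigenvector that forces $n\gtrsim s\sqrt d$. We remove the second hypothesis while keeping $O(nd)$ time, so that $\widetilde O((r_{\rm eff}+s)/\gamma^2)$ samples suffice. With polynomial time we remove both, and $\widetilde O(s^5/\gamma^7)$ samples suffice. We then prove that the offline sample size cannot be matched. For $\gamma\le1/\mathrm{polylog}(d)$, every one-pass algorithm with $\widetilde O(d)$ bits of memory needs $\widetilde\Omega(\min\{d/\gamma^2,\,s^4/\gamma^6\})$ samples, regardless of running time. This is tight up to logarithms when $s\ge\gamma d^{1/4}$, and for every $s$ when the correlations are confined to $s$ coordinates.

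## 1 Introduction

Principal component analysis estimates the leading eigenvector $v_1$ of a covariance matrix $\Sigma$ from independent samples $X_1,\dots,X_n\in\mathbb R^d$. Let $\lambda_1>\lambda_2\ge\dots$ be the eigenvalues, $\gamma=1-\lambda_2/\lambda_1$ the relative gap, and $r_{\rm eff}=\operatorname{Tr}\Sigma/\lambda_1$ the effective rank. Oja's algorithm [Oja82] uses one pass and $O(d)$ space, and its $\sin^2$ error is of order $r_{\rm eff}/(\gamma^2n)$ up to logarithms [JJK+16].

When $v_1$ has only $s$ nonzero entries, the minimax error drops to order $\sigma_*^2\,s\log(ed/s)/n$, where $\sigma_*^2=\lambda_1\lambda_2/(\lambda_1-\lambda_2)^2$ [VL12, CMW13]. Offline, constant error takes $\widetilde O(s/\gamma^2)$ samples by exhaustive search and $\widetilde O(s^2/\gamma^2)$ samples in polynomial time [VCLR13].

**Sparse PCA algorithms in $O(d)$ space:** Diagonal thresholding [JL09] relies on a spiked identity covariance, and the streaming methods of [YX15, WL16] need a good initial vector. For general $\Sigma$, the best guarantee we know is that of Kumar and Sarkar [KS24], who threshold the output of Oja's algorithm. They obtain error $O(\sigma_*^2s\log d/n)$ in $O(nd)$ time, provided that
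$$n=\widetilde\Omega\Big(\frac{r_{\rm eff}}{\gamma^2}\Big)\qquad\text{and}\qquad v_{\min}:=\min_{i:\,v_1(i)\ne0}|v_1(i)|=\widetilde\Omega\Big(\frac{d^{1/4}}{\gamma\sqrt n}\Big).\tag{1}$$
The second condition requires $n\gtrsim s\sqrt d/\gamma^2$ even for a flat vector, and it fails whenever $v_1$ has one tiny entry. The later restarted power method of [KSTZ26] needs neither condition, but it does not run in linear space.

**Lower bounds under memory constraints:** With $m$ bits of memory, Garg et al. [GHPS26] prove $mn=\Omega(d^{0.99}/s)$ for the spiked model. This gives no information once $m\ge d$. Dagan and Shamir [DS18] prove $mn=\widetilde\Omega(d^2/\gamma^2)$ for a single correlated pair of coordinates, when $\gamma$ is below a negative power of $d$.

**Goal:** *Assume only sparsity and a gap. How many samples does a one-pass, linear-space algorithm need before the minimax rate becomes available? Is the offline sample size enough?*

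**Theorem 1.1 (Informal).** *In one pass and $O(d)$ space, the minimax error can be attained for every $\Sigma$ with an $s$-sparse leading eigenvector as soon as*
$$n\ge\widetilde O\big(\min\{(r_{\rm eff}+s)/\gamma^2,\ s^5/\gamma^7\}\big).$$
*Conversely, for $\gamma\le1/\mathrm{polylog}(d)$, even small constant error requires $\widetilde\Omega(\min\{d/\gamma^2,\ s^4/\gamma^6\})$ samples in the worst case.*

**Our contributions:**

1. **No minimum entry.** Theorem 3.2 keeps the time and space of [KS24], drops the second condition in (1), and sharpens $\log d$ to $\log(ed/s)$. For exact support recovery, Theorem 3.4 weakens that condition by a factor $d^{1/4}$.
2. **No effective rank.** Theorem 3.5 attains the minimax rate in $O(d)$ space with a sample requirement that is only polylogarithmic in $d$.
3. **A lower bound.** Theorem 3.6 shows that the offline sample size is not enough. For $s\ge\gamma d^{1/4}$, Theorem 3.2 is optimal up to logarithms in the worst case. For $s=2$ we obtain the tight one-pass tradeoff in a range of correlations left open by [DS18].

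| Result | $\Sigma$ | Space | Time | Samples, up to logarithms |
|---|---|---|---|---|
| [KS24] | General | $O(d)$ | $O(nd)$ | $(r_{\rm eff}+\sqrt d/v_{\min}^2)/\gamma^2$ |
| [KSTZ26], constant gap and error | General | $O(d^2)$ | $O(nd^2)$ | $s^2$ |
| Theorem 3.2 | General | $O(d)$ | $O(nd)$ | $(r_{\rm eff}+s)/\gamma^2$ |
| Theorem 3.5(a) | General | $O(d)$ | $O(nd)+\widetilde O(d^2s/\gamma^3)$ | $s^5/\gamma^7$ |
| Theorem 3.5(b) | $s$-block | $O(d)$ | $O(nd)+\widetilde O(d^2/\gamma^2)$ | $s^4/\gamma^6$ |
| Theorem 3.6 (lower bound) | $s$-block | $\widetilde O(d)$ bits | Any | $\min\{d/\gamma^2,s^4/\gamma^6\}$ |

*Table 1: Sample requirements. Our algorithms attain the minimax rate above the listed size. The $s$-block class is defined in Section 3.3.*

Section 2 fixes the model, Section 3 states the results, and Section 4 explains the ideas. Complete proofs are in the Appendix.

## 2 Problem setup and preliminaries

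**Notation.** We write $\|\cdot\|$ for the Euclidean and operator norms and $e_i$ for the coordinate vectors. The eigenvectors of $\Sigma$ are $v_1,\dots,v_d$. The vector $z_U$ is $z$ with the entries outside $U$ set to zero, and $\mathrm{top}_s(z)$ keeps the $s$ entries of $z$ of largest magnitude. Positive constants $c,C$ depend only on the parameter $\sigma$ below and may change between lines. For a failure probability $\delta\in(0,1/2]$, put
$$\ell=\log(dn/\delta),\qquad L=\log\big(ed/(s\delta)\big).$$

**Assumption 1 (Subgaussianity).** The $X_t$ are i.i.d. with mean zero and covariance $\Sigma$, and $\mathbb Ee^{\langle a,X_t\rangle}\le e^{\sigma^2a^\top\Sigma a/2}$ for all $a\in\mathbb R^d$.

**Assumption 2 (Sparsity and gap).** The vector $v_1$ has at most $s$ nonzero entries, and $\lambda_1-\lambda_2\ge\gamma\lambda_1$ for some $\gamma\in(0,1]$.

The algorithms know $n,\delta,\sigma,s,\gamma$, and $\lambda_1$ up to a factor of two. We rescale so that $1\le\lambda_1\le2$. As in [KS24], their space is counted in real numbers; Remark A.9 converts this to bits for the comparison with the lower bound.

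The *deficit* of a unit vector $x$ is $D(x)=\lambda_1-x^\top\Sigma x$. It satisfies $D(x)\ge\gamma\sin^2(x,v_1)$.

**Definition 2.1.** Let $\zeta=1/200$. A *warm start* is a unit vector $x$ and a number $\hat\lambda$ with $D(x)\le\zeta\gamma$ and $|\hat\lambda-\lambda_1|\le\zeta\gamma$.

**Definition 2.2.** A *one-pass algorithm with $m$ bits* has a fixed initial state $M_0$, states $M_t=f_t(M_{t-1},X_t)\in\{0,1\}^m$, and a unit output $\hat v=f(M_n)$. The maps are arbitrary and may be drawn at random, independently of the data.

## 3 Main results

Each algorithm spends a third of the stream finding a warm start and the rest refining it. The target is an $s$-sparse unit vector $\hat v$ with
$$\sin^2(\hat v,v_1)\le C\,\frac{\lambda_2}{\lambda_1\gamma^2}\cdot\frac{s\log(ed/(s\delta))}{n}.\tag{$\star$}$$
When $\gamma$ is the true relative gap, $\lambda_2/(\lambda_1\gamma^2)=\sigma_*^2$. Thus $(\star)$ is the minimax rate for constant $\delta$.

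### 3.1 Sparse PCA in linear time

Every step below reads fresh samples, and $\sinh$ acts entrywise.

> **Algorithm 1:** $\mathsf{Halve}(u,\varepsilon,\hat\lambda,N)$
> 1. Set $P=I-uu^\top$, $R=2\varepsilon\sqrt s$, $\eta=c_0\gamma\varepsilon^2/R$ for a small constant $c_0$, and $y_0=0$.
> 2. For $t=1,\dots,N$, compute
> $$w_t=\frac{R\sinh(y_{t-1})}{\sum_i\cosh y_{t-1}(i)},\quad x_t=u+Pw_t,\quad g_t=P\big(\langle X_t,x_t\rangle X_t-\hat\lambda x_t\big),\quad y_t=y_{t-1}+\eta g_t.$$
> 3. Return $\mathrm{top}_s(\frac1N\sum_tx_t)$, normalized.

> **Algorithm 2:** $\mathsf{Refine}(x,\hat\lambda)$
> 1. Let $u$ be $\mathrm{top}_s(x)$, normalized.
> 2. Put $N_j=\lceil C4^js(L+J-j)/\gamma^2\rceil$, with $J\ge0$ maximal subject to $\sum_{j=1}^JN_j\le n/3$. For $j=1,\dots,J$, set $u\leftarrow\mathsf{Halve}(u,2^{-j},\hat\lambda,N_j)$.
> 3. Let $z$ be the average of $\langle X_t,u\rangle X_t$ over $\lfloor n/3\rfloor$ samples. Return $\mathrm{top}_s(z)$, normalized.

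**Proposition 3.1 (Refinement).** *Let Assumptions 1 and 2 hold and $n\ge CsL/\gamma^2$. From any warm start, Algorithm 2 achieves $(\star)$ with probability at least $1-\delta/2$. It uses at most $2n/3$ samples, $O(d)$ space and $O(nd)$ time.*

Oja's algorithm supplies the warm start for our first theorem.

**Theorem 3.2 (Linear time).** *Under Assumptions 1 and 2, a one-pass algorithm with $O(d)$ space and $O(nd)$ time achieves $(\star)$ with probability at least $1-\delta$ whenever*
$$n\ge C\gamma^{-2}\big[(r_{\rm eff}+\ell)\,\ell\log(2/\delta)+sL\big].$$

**Remark 3.3.** With their logarithms, the hypotheses of [KS24] give $n\gtrsim\gamma^{-2}(r_{\rm eff}+\log n)\log n$ and $n\gtrsim\gamma^{-2}s\sqrt d$. For constant $\delta$ these imply our condition. The factor $\log(2/\delta)$ comes from independent repetitions, which [KS24] also use.

### 3.2 Support recovery

**Theorem 3.4 (Exact support).** *Let Assumptions 1 and 2 hold, and suppose a number $0<\mu\le v_{\min}$ is given. If $n\ge C\gamma^{-2}\ell^2(r_{\rm eff}+\ell+\mu^{-2})$, then a one-pass algorithm with $O(d)$ space and $O(nd)$ time returns the support of $v_1$ with probability at least $1-\delta$.*

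Thus entries of size $C\ell/(\gamma\sqrt n)$ can be found, in place of the $d^{1/4}/(\gamma\sqrt n)$ in (1).

### 3.3 Removing the effective rank

Call $\Sigma$ an *$s$-block* matrix if all its nonzero off-diagonal entries lie in one $s\times s$ principal submatrix. An example is an arbitrary diagonal matrix plus an $s$-sparse spike.

**Theorem 3.5 (Arbitrary effective rank).** *Under Assumptions 1 and 2, a one-pass algorithm with $O(d)$ space achieves $(\star)$ with probability at least $1-\delta$ in each of the following cases.*

*(a) $n\ge C\ell^8s^5/\gamma^7$. The time is $O(nd)+\widetilde O(d^2s/\gamma^3)$.*

*(b) $\Sigma$ is $s$-block and $n\ge C\ell^7s^4/\gamma^6$. The time is $O(nd)+\widetilde O(d^2/\gamma^2)$.*

Reducing the time to $O(nd)$ here would solve the light bulb problem [Val15] in nearly linear time, which to our knowledge is open.

### 3.4 Lower bound

Let $\Theta$ be the set of $\theta\in\{0,\pm1\}^d$ with exactly $s$ nonzero entries, and let $\nu$ be uniform on $\Theta$. Put $v_\theta=\theta/\sqrt s$ and $\rho=3\gamma/s$. Let $P_0$ be uniform on $\{\pm1\}^d$, and let $P_\theta$ have density
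$$\varphi_\theta(x)=1+\rho\sum_{i<j}\theta_i\theta_jx_ix_j=1+\tfrac{3\gamma}2\big(\langle v_\theta,x\rangle^2-1\big)$$
with respect to $P_0$. For $s\ge2$ and $\gamma\le1/6$, this distribution satisfies both assumptions with $\sigma^2=2$ and $v_1=v_\theta$, and its covariance is $s$-block (Lemma A.10).

**Theorem 3.6 (Memory-sample tradeoff).** *Let $\Lambda=C_0\log^{26}(d/\gamma)$ for a large absolute constant $C_0$. Suppose that $2\le s\le d$, $\gamma\le1/\Lambda$ and $1\le m\le d/(\Lambda\gamma)$. For $s=2$, the last condition may be weakened to $1\le m\le d/(\Lambda\gamma^2)$. If*
$$n\le\frac1\Lambda\min\Big\{\frac{d^2}{m\gamma^2},\ \frac{d^2s^4}{m^2\gamma^6}\Big\},$$
*then every one-pass algorithm with $m$ bits, run on $n$ samples from $P_\theta$ with $\theta\sim\nu$, satisfies*
$$\mathbb E\langle\hat v,v_\theta\rangle^2\le\frac1{10}+\frac2d.$$

Fix a sufficiently large constant $a$. Let $n^*$ be the least $n$ for which some one-pass algorithm with $d\log^a(d/\gamma)$ bits achieves $\sin^2(\hat v,v_1)\le1/4$ with probability $3/4$, on every distribution satisfying the assumptions with $\sigma^2=2$.

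**Corollary 3.7 (Sample complexity in linear space).** *Let $d\ge5$, $2\le s\le d$ and $\gamma\le1/(\Lambda\log^a(d/\gamma))$. Then*
$$\widetilde\Omega\Big(\min\Big\{\frac d{\gamma^2},\frac{s^4}{\gamma^6}\Big\}\Big)\le n^*\le\widetilde O\Big(\min\Big\{\frac d{\gamma^2},\frac{s^5}{\gamma^7}\Big\}\Big).$$
*In particular, $n^*=\widetilde\Theta(d/\gamma^2)$ when $s\ge\gamma d^{1/4}$. If $\Sigma$ is restricted to $s$-block matrices, then $n^*=\widetilde\Theta(\min\{d/\gamma^2,s^4/\gamma^6\})$ for every $s$.*

So the first condition in (1) cannot simply be deleted. Take $s=\lceil d^{1/4}\rceil$ and an inverse polylogarithmic gap. Then $\widetilde O(\sqrt d)$ samples suffice offline in polynomial time, while linear space requires $\widetilde\Omega(d)$.

**Corollary 3.8 (One correlated pair).** *Let $s=2$, $d\ge10$ and $\rho\le1/\Lambda$, and let $\mathrm{polylog}(d/\rho)\le m\le\min\{d^2,\,d/(\Lambda\rho^2)\}$. The number of samples needed to find the pair with correlation $\pm\rho$, with probability $2/3$, in one pass with $m$ bits, is*
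$$\widetilde\Theta\big(\min\{d^2/(m\rho^2),\ d^2/(m^2\rho^6)\}\big).$$

**Remark 3.9 (Limitations).** For linear space, Corollary 3.7 needs an inverse polylogarithmic or smaller gap, so it does not cover constant $\gamma$. Its hard distributions are binary rather than Gaussian. For general $\Sigma$ with $s<\gamma d^{1/4}$, its two sides differ by a factor of up to $s/\gamma$.

## 4 Proof technique

### 4.1 Finding and refining a warm start

Near $v_1$, the eigenvector approximately solves a linear system on the hyperplane $\langle x,u\rangle=1$, and this system has curvature of order $\gamma$. Algorithm 1 solves it by exponentiated gradient on an $\ell_1$ ball, so the sample cost scales with $s\log(ed/s)$. No support is ever identified, which is why $v_{\min}$ plays no role. The last step of Algorithm 2 supplies the factor $\lambda_2/\lambda_1$.

For Theorem 3.5 we run a thresholded power method from many coordinate vectors. Storing $T$ samples of $d/T$ linear forms costs $O(d)$ space and reveals all their pairwise covariances to accuracy $\widetilde O(T^{-1/2})$. This lets $d/T$ runs share each batch of samples.

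### 4.2 Forgetting at dyadic scales

For the lower bound we compare the law of the memory under $P_\theta$ and under $P_0$. For each dyadic interval of time, we consider the likelihood ratio of the state at its right end given the state at its left end. We discard $\theta$ when this ratio exceeds $1+O(1/\log n)$.

Each prefix of the stream is a union of at most $\log_2n$ dyadic intervals, so the surviving likelihood ratios stay below $2$. Evidence that the algorithm collects inside an interval and then overwrites is not charged to that interval.

### 4.3 What $m$ bits can retain

It remains to show that an interval of length $T$ discards only a fraction
$$\widetilde O\big(T\max\{m\gamma^2/d^2,\ m^2\gamma^6/(d^2s^4)\}\big)$$
of the hypotheses. If an end state discards more, then a certain sum of quadratic forms in the samples is large on average given that state. We show that this sum is large with probability far below $2^{-m}$, outside one rare event common to all states. A union bound over states then applies.

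The Hanson–Wright inequality handles the coordinates that the discarded hypotheses rarely use. The others need a bound on quadratic variation that holds for all sets of hypotheses at once (Lemma A.11).

## 5 Conclusion

Minimax sparse PCA in one pass and linear space needs neither a minimum entry nor a bound on the effective rank. For small gaps it does need polynomially more samples than offline estimation, and we have determined how many for large $s$ and for $s$-block covariances. The main open cases are a lower bound at constant gap, and the exponent of $s$ for general $\Sigma$, which lies between $4$ and $5$.

## References

- [ANW12] A. Agarwal, S. Negahban, M. Wainwright. Stochastic optimization and sparse statistical recovery: an optimal algorithm for high dimensions. arXiv:1207.4421.
- [CMW13] T. Cai, Z. Ma, Y. Wu. Sparse PCA: optimal rates and adaptive estimation. *Ann. Statist.*, 2013.
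- [DS18] Y. Dagan, O. Shamir. Detecting correlations with little memory and communication. arXiv:1803.01420.
- [GHPS26] S. Garg, J. Hastings, C. Pabbaraju, V. Sharan. A unified approach to memory-sample tradeoffs for detecting planted structures. arXiv:2603.00770.
- [HR16] I. Haviv, O. Regev. The restricted isometry property of subsampled Fourier matrices. *SODA*, 2016.
- [IP26] G. Iakovidis, A. Pensia. Fast algorithms for sparse PCA and robust sparse estimation. arXiv:2609.09701.
- [JJK+16] P. Jain, C. Jin, S. Kakade, P. Netrapalli, A. Sidford. Streaming PCA: matching matrix Bernstein and near-optimal finite sample guarantees for Oja's algorithm. arXiv:1602.06929.
- [JKT20] A. Juditsky, A. Kulunchakov, H. Tsyntseus. Sparse recovery by reduced variance stochastic approximation. arXiv:2006.06365.
- [JL09] I. Johnstone, A. Lu. On consistency and sparsity for principal components analysis in high dimensions. *JASA*, 2009.
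- [KS24] S. Kumar, P. Sarkar. Oja's algorithm for streaming sparse PCA. *NeurIPS*, 2024. arXiv:2402.07240.
- [KSTZ26] S. Kumar, P. Sarkar, K. Tian, P. Zhang. Combinatorial sparse PCA beyond the spiked identity model. arXiv:2603.02607.
- [KW97] J. Kivinen, M. Warmuth. Exponentiated gradient versus gradient descent for linear predictors. *Inform. and Comput.*, 1997.
- [Oja82] E. Oja. Simplified neuron model as a principal component analyzer. *J. Math. Biol.*, 1982.
- [PX24] E. Price, Z. Xun. Spectral guarantees for adversarial streaming PCA. arXiv:2408.10332.
- [Raz17] R. Raz. A time-space lower bound for a large class of learning problems. *FOCS*, 2017.
- [RV08] M. Rudelson, R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.*, 2008.
- [RV13] M. Rudelson, R. Vershynin. Hanson–Wright inequality and sub-gaussian concentration. *Electron. Commun. Probab.*, 2013.
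- [SV96] G. Sleijpen, H. van der Vorst. A Jacobi–Davidson iteration method for linear eigenvalue problems. *SIAM J. Matrix Anal. Appl.*, 1996.
- [Val15] G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. *J. ACM*, 2015.
- [VCLR13] V. Vu, J. Cho, J. Lei, K. Rohe. Fantope projection and selection. *NeurIPS*, 2013.
- [Ver18] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
- [VL12] V. Vu, J. Lei. Minimax rates of estimation for sparse PCA in high dimensions. *AISTATS*, 2012.
- [WL16] C. Wang, Y. Lu. Online learning for sparse PCA in high dimensions: exact dynamics and phase transitions. *ITW*, 2016.
- [YX15] W. Yang, H. Xu. Streaming sparse principal component analysis. *ICML*, 2015.
- [YZ13] X.-T. Yuan, T. Zhang. Truncated power method for sparse eigenvalue problems. *JMLR*, 2013.

# Appendix

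The Appendix has six parts, and auxiliary notation is local to each.

1. Section A.1 gives further related work and the sources of our tools.
2. Section A.2 collects standard facts.
3. Section A.3 proves Proposition 3.1.
4. Section A.4 proves Theorems 3.2 and 3.4.
5. Section A.5 proves Theorem 3.5.
6. Section A.6 proves Theorem 3.6 and its corollaries.

## A.1 Further details on related work

**Algorithms.** Algorithm 1 applies exponentiated gradient [KW97] to a Jacobi–Davidson type correction equation [SV96]. Running mirror descent in stages for sparse recovery follows [ANW12, JKT20]. Lemma A.7 is a version of the coupled moment recursion of [KS24], which builds on [JJK+16].

Restarting the truncated power method [YZ13] at coordinate vectors, and selecting by Rayleigh quotient, is due to [KSTZ26]. Our addition in Theorem 3.5(a) is a schedule that fits the restarts into $O(d)$ space. The work [IP26] addresses running time in the offline problem.

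**Lower bounds.** For $s=2$, our hard family is that of [DS18] with a random sign. Their bound and that of [GHPS26] allow several passes, whereas ours allows one. The bound of [PX24] concerns adversarial streams.

Truncating computation paths when a hypothesis becomes too likely, and then taking a union bound over states, is an idea of Raz [Raz17]. Lemma A.11 uses Maurey's sampling method in the spirit of [RV08, HR16].

## A.2 Useful results

**Lemma A.1** ([Ver18, Sections 2.7 and 2.8]). *For fixed $a,b$, put $\kappa=(a^\top\Sigma a\cdot b^\top\Sigma b)^{1/2}$ and $\xi=\langle a,X\rangle\langle b,X\rangle$. The subexponential norm satisfies $\|\xi\|_{\psi_1}\le C\kappa$, and $\mathbb E\xi^2\le K\kappa^2$ for a constant $K=K(\sigma)$. For $1\le x\le T$, the mean of $T$ independent copies of $\xi$ is within $C\kappa\sqrt{x/T}$ of $a^\top\Sigma b$ with probability at least $1-2e^{-x}$. Moreover, any random variable with $\|Y\|_{\psi_1}\le c$ satisfies $\mathbb Ee^Y\le1+\mathbb EY+C\|Y\|_{\psi_1}^2$.*

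**Lemma A.2.** *For $z\in\mathbb R^d$ and $a\ne0$,*
$$\sin(\mathrm{top}_s(z),v_1)\le\frac2{|a|}\max_{|U|\le2s}\|(z-av_1)_U\|.$$

*Proof.* Let $U$ be the union of the supports of $\mathrm{top}_s(z)$ and $v_1$. The vector $\mathrm{top}_s(z)$ is a best $s$-sparse approximation to $z_U$, so $\|\mathrm{top}_s(z)-av_1\|\le2\|z_U-av_1\|$. The distance from $av_1$ to the line through $\mathrm{top}_s(z)$ is $|a|$ times the sine. ∎

**Lemma A.3.** *If $a_1\ge\dots\ge a_M\ge0$, then some power of two $k\le M$ satisfies $a_k^2\ge\sum_ia_i^2/(k\log_2(2M))$.*

*Proof.* We have $\sum_ia_i^2\le\sum_kka_k^2$, where $k$ runs over the at most $\log_2(2M)$ powers of two up to $M$. ∎

**Lemma A.4.** *Suppose a list of unit vectors contains one of deficit at most $\zeta\gamma/2$, and each $x^\top\Sigma x$ is estimated within $\zeta\gamma/4$. Then the vector with the largest estimate, together with that estimate, is a warm start.*

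*Proof.* The largest estimate lies in $[\lambda_1-3\zeta\gamma/4,\ \lambda_1+\zeta\gamma/4]$, and it is within $\zeta\gamma/4$ of the true value. ∎

This selection only requires storing the best candidate so far.

**Lemma A.5** (the off-diagonal step in the proof of [RV13, Theorem 1.1]). *If $X$ is uniform on $\{\pm1\}^d$ and $B$ is symmetric with zero diagonal, then $\mathbb Ee^{\lambda X^\top BX}\le e^{C\lambda^2\|B\|_F^2}$ for $|\lambda|\le c/\|B\|$.*

## A.3 Proof of the refinement guarantee (Proposition 3.1)

**Lemma A.6.** *Let $u$ be an $s$-sparse unit vector with $\sin(u,v_1)\le\varepsilon\le1/2$, and let $|\hat\lambda-\lambda_1|\le\zeta\gamma$. Put $L'=\log(ed/(s\delta'))$. If $N\ge CsL'/(\gamma\varepsilon)^2$, then with probability at least $1-\delta'$ the output $u'$ of Algorithm 1 has $\sin(u',v_1)\le\varepsilon/2$.*

*Proof.* Put $x^*=v_1/\langle u,v_1\rangle$ and $w^*=x^*-u$. Then $w^*$ is $2s$-sparse and orthogonal to $u$, with $\|w^*\|\le2\varepsilon/\sqrt3$. Hence $\|w^*\|_1\le R$ and $\|w^*\|\le R/\sqrt s$.

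Let $\bar g_t=P(\Sigma-\hat\lambda I)x_t$ be the conditional mean of $g_t$, and let $\mathbb E_t$ denote expectation given $X_1,\dots,X_{t-1}$. Since $\|w_t\|_1\le R$, we have $\eta\|x_t\|\le\eta(1+R)\le c_0$. Lemma A.1 therefore gives, for $\|a\|\le1$,
$$\mathbb E_te^{\eta\langle a,g_t\rangle}\le1+\eta\langle a,\bar g_t\rangle+C\eta^2\|x_t\|^2.\tag{A.1}$$

*Regret bound.* Let $\Phi(y)=d^{-1}\sum_i\cosh y(i)$. Applying (A.1) with $a=\pm e_i$ gives
$$\mathbb E_t\Phi(y_t)\le\Phi(y_{t-1})\exp\big(\eta\langle w_t,\bar g_t\rangle/R+C\eta^2\|x_t\|^2\big).$$
We also apply (A.1) with $a=-w^*/R$. Markov's inequality for the two resulting supermartingales shows that, with probability at least $1-\delta'$,
$$\log\Phi(y_N)\le\frac\eta R\sum_t\langle w_t,\bar g_t\rangle+E,\qquad\frac{\langle w^*,y_N\rangle}R\ge\frac\eta R\sum_t\langle w^*,\bar g_t\rangle-E,$$
where $E=C\eta^2\sum_t\|x_t\|^2+\log(2/\delta')$.

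Define a distribution $q$ on $\{\pm e_i\}$ by placing mass $|w^*(i)|/R$ on $\operatorname{sign}(w^*(i))e_i$ and spreading the remaining mass uniformly. Its mean is $w^*/R$. By Jensen's inequality, its relative entropy with respect to the uniform law is at most $\log(2d\|q\|_2^2)\le\log(4d/s+2)$. The Gibbs variational inequality then gives $\log\Phi(y_N)\ge\langle w^*,y_N\rangle/R-\log(4d/s+2)$. Combining the three inequalities,
$$\sum_t\langle w^*-w_t,\bar g_t\rangle\le\frac{CRL'}\eta+CR\eta\sum_t\|x_t\|^2.\tag{A.2}$$

*Curvature.* Put $h_t=x_t-x^*=P(w_t-w^*)$. Since $h_t\perp u$, we have $\langle h_t,v_1\rangle^2\le\|h_t\|^2/4$ and $\langle h_t,x^*\rangle=\langle h_t,w^*\rangle$. Thus
$$\begin{aligned}\langle w^*-w_t,\bar g_t\rangle&=h_t^\top(\hat\lambda I-\Sigma)h_t+(\hat\lambda-\lambda_1)\langle h_t,w^*\rangle\\&\ge(\tfrac34-\zeta)\gamma\|h_t\|^2-2\zeta\gamma\varepsilon\|h_t\|\ \ge\ \tfrac\gamma2\|h_t\|^2-\zeta\gamma\varepsilon^2.\end{aligned}$$

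Also $\|x_t\|^2\le3+2\|h_t\|^2$. For small $c_0$, each term $CR\eta\|x_t\|^2$ in (A.2) is therefore at most $\zeta\gamma\varepsilon^2+\frac\gamma4\|h_t\|^2$. The hypothesis on $N$ makes $CRL'/\eta=4CsL'/(c_0\gamma)$ at most $N\zeta\gamma\varepsilon^2$. It follows that
$$\frac1N\sum_t\|h_t\|^2\le12\zeta\varepsilon^2\le\frac{\varepsilon^2}{16}.$$
The average of the $x_t$ is thus within $\varepsilon/4$ of $x^*$. Lemma A.2 and $\|x^*\|\ge1$ finish the proof. ∎

*Proof of Proposition 3.1.* Lemma A.2 with $a=\langle x,v_1\rangle$ shows that the first $u$ has sine at most $2\sqrt{\zeta/(1-\zeta)}\le1/2$. Apply Lemma A.6 in stage $j$ with $\delta'=2^{j-J-3}\delta$. Since $\sum_jN_j\le C4^JsL/\gamma^2$ and $J$ is maximal, with probability at least $1-\delta/4$ the last $u$ satisfies
$$\sin^2(u,v_1)\le\varepsilon^2:=4^{-J-1}\le\frac{CsL}{\gamma^2n}.$$

Condition on this $u$, and let $\Pi=I-v_1v_1^\top$. By Lemma A.1, $|\langle v_1,z\rangle|\ge\lambda_1/2$ with probability at least $1-\delta/8$.

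The mean of $\Pi z$ is $\Pi\Sigma u$, which has norm at most $\lambda_2\varepsilon$. For a unit vector $a$, the variable $\langle a,\Pi z\rangle$ is an average of copies of $\langle\Pi a,X\rangle\langle u,X\rangle$, for which $\kappa\le\sqrt{\lambda_1\lambda_2}$. Take a $1/2$-net of the unit sphere on each set of $\min\{2s,d\}$ coordinates, with at most $e^{Cs\log(ed/s)}$ points in total. Lemma A.1 and a union bound give, with probability at least $1-\delta/8$,
$$\max_{|U|\le2s}\|(\Pi z)_U\|\le\lambda_2\varepsilon+C\sqrt{\lambda_1\lambda_2sL/n}.$$
Lemma A.2 with $a=\langle v_1,z\rangle$ now gives
$$\sin^2(\hat v,v_1)\le C(\lambda_2/\lambda_1)^2\varepsilon^2+C(\lambda_2/\lambda_1)\,sL/n,$$
which implies $(\star)$. The algorithm stores $O(1)$ vectors and spends $O(d)$ time per sample. ∎

## A.4 Proofs of the linear-time results (Theorems 3.2 and 3.4)

Write $r=r_{\rm eff}$ and $\Delta_j=\lambda_1-\lambda_j$. A *run* of Oja's algorithm of length $N$ draws $z_0\sim\mathcal N(0,I)$, sets $z_t=(I+\eta X_tX_t^\top)z_{t-1}$ with $\eta=16\ell/(\gamma N)$, and returns $x=z_N/\|z_N\|$. Put $\bar z_t=z_t/(1+\eta\lambda_1)^t$.

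**Lemma A.7.** *Let $C(r+\ell)\ell/\gamma^2\le N\le n$. With probability at least $0.9$, both $D(x)\le\zeta\gamma/2$ and $\|\bar z_N\|\ge1/40$. Moreover, $\mathbb E\langle w,\bar z_N\rangle^2\le C\ell/(\gamma^2N)$ for every $w\perp v_1$ with $\|w\|\le1$.*

*Proof.* The hypothesis makes $\eta r/\gamma$ and $\eta^2N$ at most a constant $\beta$, which we may take as small as we wish. By Lemma A.1, the matrices $W_t=\mathbb Ez_tz_t^\top$ satisfy
$$W_t\preceq(I+\eta\Sigma)W_{t-1}(I+\eta\Sigma)+K\eta^2\operatorname{Tr}(\Sigma W_{t-1})\,\Sigma.$$
Since $(1+\eta\lambda_j)^2/(1+\eta\lambda_1)^2\le1-\eta\Delta_j/2$, induction gives $\mathbb E\bar z_t\bar z_t^\top\preceq\sum_ja_{t,j}v_jv_j^\top$, where
$$a_{0,j}=1,\qquad a_{t,j}=(1-\eta\Delta_j/2)a_{t-1,j}+K\eta^2\lambda_jf_{t-1},\qquad f_t=\sum_j\lambda_ja_{t,j}.$$

Put $h_t=\sum_{j\ge2}\lambda_ja_{t,j}$ and $q=1-\eta\gamma/4$. Then $h_0\le2r$ and $f_t\le2a_{t,1}+h_t$. Using $\sum_j\lambda_j^2\le4r$ and $4K\eta^2r\le\eta\gamma/4$, we get
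$$h_t\le qh_{t-1}+8K\eta^2r\,a_{t-1,1}.$$
Suppose $a_{k,1}\le2$ for all $k<t$. Then for all $k<t$ we have $h_k\le2rq^k+64K\beta$, and so $f_k\le5+2rq^k$. This gives
$$a_{t,1}\le1+2K\eta^2\big(5N+8r/(\eta\gamma)\big)\le1+26K\beta\le2.$$
By induction, these bounds hold for all $t\le N$.

For $j\ge2$, unrolling the recursion and using $q^N\le(dn)^{-4}$ gives
$$a_{N,j}\le q^N+K\eta^2\lambda_j\Big(\frac{10}{\eta\Delta_j}+2rNq^{N-1}\Big)\le\frac{10K\eta\lambda_j}{\Delta_j}+\frac{Cd}{(dn)^4}.$$
As $\eta\ge1/n$, this is at most $C\eta/\gamma$, which proves the last claim. It also gives
$$\mathbb E\sum_j\Delta_j\langle v_j,\bar z_N\rangle^2\le C\eta r\le C\beta\gamma.\tag{A.3}$$

The sequence $\xi_t=\langle v_1,\bar z_t\rangle$ is a martingale with $\xi_0\sim\mathcal N(0,1)$, and $\mathbb E(\xi_N-\xi_0)^2\le a_{N,1}-1\le26K\beta$. Since $\Pr(|\xi_0|<1/20)\le0.04$, Chebyshev's inequality gives $|\xi_N|\ge1/40$ with probability at least $0.91$. By Markov's inequality, the sum in (A.3) is at most $100C\beta\gamma$ with probability at least $0.99$. The deficit $D(x)$ is that sum divided by $\|\bar z_N\|^2$, so it is at most $\zeta\gamma/2$ for small $\beta$. ∎

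*Proof of Theorem 3.2.* Split the first third of the stream into $2k$ batches of equal length, where $k=\lceil\log_{10}(4/\delta)\rceil$. Alternate between making a run on one batch and estimating its value $x^\top\Sigma x$ on the next. By Lemma A.7, some run has deficit at most $\zeta\gamma/2$ with probability at least $1-\delta/4$. By Lemma A.1, all estimates are within $\zeta\gamma/4$ with probability at least $1-\delta/4$. Apply Lemma A.4 and Proposition 3.1. ∎

*Proof of Theorem 3.4.* Make $\lceil C\ell\rceil$ independent runs of equal length $N$. Each run votes for the indices with $|x(i)|\ge\mu/2$.

Fix $i$, and let $\Pi=I-v_1v_1^\top$. On the event of Lemma A.7, we have $|\langle x,v_1\rangle|\ge0.99$ and
$$|x(i)-\langle x,v_1\rangle v_1(i)|\le40\,|\langle\Pi e_i,\bar z_N\rangle|.$$
The hypothesis gives $N\ge C\ell/(\gamma\mu)^2$, so by Markov's inequality the right side is at most $\mu/4$ with probability at least $0.9$. Each vote on $i$ is thus correct with probability at least $0.8$. By Hoeffding's inequality and a union bound, all $d$ majority decisions are correct with probability at least $1-\delta$. The votes occupy $d$ counters. ∎

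## A.5 Proof for arbitrary effective rank (Theorem 3.5)

Let $\mathrm{soft}_b$ map each entry $y$ to $\operatorname{sign}(y)(|y|-b)_+$.

**Lemma A.8.** *Let $0<\alpha\le1$ and $\tau=\zeta\gamma\alpha/(48\sqrt s)$. Starting from a unit vector $x_0$, let $x_{t+1}$ be $\mathrm{soft}_{2\tau}(y_t)$, normalized, where $\|y_t-\Sigma x_t\|_\infty\le\tau$. Then each $x_{t+1}$ has at most $4/\tau^2$ nonzero entries. If $|\langle x_0,v_1\rangle|\ge\alpha$, then $D(x_t)\le\zeta\gamma/2$ for some $t\le C\log(2/\alpha)/\gamma$.*

*Proof.* Put $y=\mathrm{soft}_{2\tau}(y_t)$. A nonzero entry of $y$ requires $|(\Sigma x_t)(i)|>\tau$, and $\|\Sigma x_t\|\le2$. This proves the sparsity bound. We also have $\|y\|\le\|\Sigma x_t\|$ and $\|y-\Sigma x_t\|_\infty\le3\tau$.

Let $\omega=\zeta\gamma/8$. If $\|\Sigma x_t\|\ge(1-\omega)\lambda_1$, then $x_t^\top\Sigma x_t\ge\|\Sigma x_t\|^2/\lambda_1\ge\lambda_1-4\omega$, as required. Otherwise, provided $|\langle x_t,v_1\rangle|\ge\alpha$,
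$$|\langle x_{t+1},v_1\rangle|\ge\frac{\lambda_1|\langle x_t,v_1\rangle|-3\tau\sqrt s}{(1-\omega)\lambda_1}\ge\frac{1-\omega/2}{1-\omega}|\langle x_t,v_1\rangle|\ge(1+\omega/2)|\langle x_t,v_1\rangle|.$$
This can happen at most $C\log(2/\alpha)/\gamma$ times in a row. ∎

By Proposition 3.1 and Lemma A.4, it suffices to produce a candidate of deficit at most $\zeta\gamma/2$ from $n/3$ samples, with estimates for all candidates.

Every estimate below is an average of products $\langle a,X\rangle\langle b,X\rangle$, with unit vectors $a,b$ chosen before the samples are read. There are at most $Cnd^2$ estimates. By Lemma A.1, with probability at least $1-\delta/4$, every estimate based on $C\ell/\tau^2$ samples is accurate to within its tolerance $\tau$. We abandon any run whose iterate vanishes or violates the sparsity bound.

The stored batches below have length at most $C\ell^2s^2/\gamma^2$. If this exceeds $d$, then Theorem 3.2 already applies, because $r_{\rm eff}\le d$. So we assume that it does not.

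*Proof of Theorem 3.5(a).* By Lemma A.3, for some power of two $k\le s$, at least $k$ entries of $v_1$ have magnitude at least $\alpha_k=(k\log_2(2s))^{-1/2}$. We try every such $k$. Take $\tau$ from Lemma A.8 with $\alpha=\alpha_k$, and put
$$T=\lceil C\ell/\tau^2\rceil\le C\ell^2sk/\gamma^2,\qquad b=\lfloor d/T\rfloor.$$
Run $\lceil C\ell/\gamma\rceil$ steps of the iteration from each of $\lceil C\ell d/k\rceil$ uniformly random coordinate vectors. For the correct $k$, some starting vector has overlap at least $\alpha_k$ with probability at least $1-\delta/4$.

We process the runs in groups of $b$, drawing the starting vectors as needed. The current iterates of a group occupy $O(b/\tau^2)=O(d)$ space. To advance the group by one step, partition $[d]$ into at most $3T$ blocks of size at most $b$. For each block, do the following.

1. Read $T$ fresh samples. Store their coordinates in the block and their inner products with the $b$ iterates. This is at most $2bT\le2d$ numbers.
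2. Compute the estimates of $(\Sigma x)(i)$, for iterates $x$ and indices $i$ in the block, one at a time. Threshold each estimate and keep it only if the result is nonzero.

The stored inner products also estimate each $x^\top\Sigma x$ within $\tau\le\zeta\gamma/4$. Lemma A.8 therefore supplies the required candidate.

There are at most $C\ell T/k$ groups, and each step of a group reads at most $3T^2$ samples. The total for one $k$ is
$$C\ell^2T^3/(k\gamma)\le C\ell^8s^3k^2/\gamma^7.$$
Summing over $k$ gives $C\ell^8s^5/\gamma^7$. The inner products with the iterates cost $O(d)$ time per sample. The estimates cost $O(dbT)=O(d^2)$ per group and step, which is $\widetilde O(d^2s/\gamma^3)$ in all. ∎

*Proof of Theorem 3.5(b).* Put $\alpha=\gamma/(16\sqrt s)$ and $A=\{i:|v_1(i)|\ge\alpha\}$. We construct a list of at most $s+1$ indices that meets $A$.

First estimate every $\Sigma_{ii}$ within $\gamma/8$, and list the index $i_0$ with the largest estimate. If $\max_i\Sigma_{ii}\ge\lambda_1-\gamma/2$, then $D(e_{i_0})\le3\gamma/4$. In that case $|v_1(i_0)|\ge1/2$, so $i_0\in A$.

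Otherwise, let $F$ be the off-diagonal part of $\Sigma$. Then $v_1^\top Fv_1\ge\gamma/2$. Since $\|F\|\le\lambda_1\le2$ and $\|v_1-(v_1)_A\|\le\alpha\sqrt s$, the submatrix $F_{A\times A}$ has operator norm, and hence Frobenius norm, at least $\gamma/4$. By Lemma A.3, for some power of two $k\le s^2$, there are $k$ pairs in $A$ with $|\Sigma_{ij}|\ge3\tau_k$, where
$$\tau_k=\frac{\gamma}{18\sqrt{k\log_2(2s^2)}}.$$

For each power of two $k\le s^2$, put $T=\lceil C\ell/\tau_k^2\rceil\ge3k$ and $b=\lceil d/T\rceil+1$. Repeat the following $\lceil C\ell T^2/k\rceil$ times: choose $b$ coordinates uniformly, store $T$ fresh samples of them, and list both ends of every pair whose estimated covariance exceeds $\tau_k$ in magnitude. Only pairs with $\Sigma_{ij}\ne0$ are listed, so these rounds contribute at most $s$ indices in total.

A given pair is chosen in a round with probability $p_2\ge T^{-2}$. Two given pairs are both chosen with probability at most $p_2b/d\le3p_2/T$. By Bonferroni's inequality, a round contains one of the $k$ pairs with probability at least
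$$kp_2-\frac{3k^2p_2}{2T}\ge\frac k{2T^2}.$$
So the list meets $A$ with probability at least $1-\delta/4$. This stage uses $O(d)$ space, $\sum_kC\ell T^3/k\le C\ell^7s^4/\gamma^6$ samples, and $\widetilde O(d^2/\gamma^2)$ additional time.

Finally, run the iteration of Lemma A.8 with this $\alpha$ from each listed index in turn. Each $\Sigma x_t$ and $x_t^\top\Sigma x_t$ is estimated by a running average of $C\ell s^2/\gamma^4$ samples. This takes $O(d)$ space and $C\ell^2s^3/\gamma^5$ samples in all. ∎

**Remark A.9 (Precision).** A warm start can be computed with $\mathrm{polylog}(dn)$ bits per number when $\delta$ is constant. In this section, rounding errors of size $(dn)^{-C}$ are absorbed in the tolerances.

For Oja's algorithm, suppose each step incurs a relative error of at most $\xi$. The error made at time $k$ is multiplied by the later factors $I+\eta X_jX_j^\top$, which are independent of it. In Lemma A.7 we have $a_{t,j}\le a_{t,1}\le2$, so a product of $t$ such factors has expected squared Frobenius norm at most $2d(1+\eta\lambda_1)^{2t}$. By Minkowski's inequality, the $L^2$ error $u_t$ in $\bar z_t$ satisfies $u_t\le2d\xi\sum_{k\le t}(\sqrt{2d}+u_{k-1})$, with $u_{-1}=0$. Taking $\xi=(dn)^{-C}$ makes $u_N\le(dn)^{-2}$, which does not affect the proof.

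## A.6 Proof of the lower bound (Theorem 3.6)

**Lemma A.10.** *For $s\ge2$ and $\gamma\le1/6$, the law $P_\theta$ satisfies Assumptions 1 and 2 with $\sigma^2=2$ and $v_1=v_\theta$. Its covariance is $s$-block, with $1\le\lambda_1\le3/2$.*

*Proof.* The density is positive and even, and $\Sigma=I+\rho(\theta\theta^\top-\operatorname{diag}(\theta_i^2))$. Hence $\lambda_1=1+\rho(s-1)\le3/2$, and all other eigenvalues lie in $[1-\rho,1]$. The gap is at least $3\gamma/2\ge\gamma\lambda_1$. Finally,
$$\mathbb E_\theta e^{\langle a,X\rangle}=\prod_i\cosh a_i\cdot\Big(1+\rho\sum_{i<j}\theta_i\theta_j\tanh a_i\tanh a_j\Big)\le e^{(1+3\gamma)\|a\|^2/2}\le e^{a^\top\Sigma a}.\qquad∎$$

**Parameters.** In this section all constants are absolute, and
$$Q=d/\gamma,\qquad\ell=\log Q,\qquad p=s/d.$$
Note that $Q\ge\Lambda=C_0\ell^{26}$ is large. By appending samples that the algorithm ignores, we may assume $n=2^J$ with $J\ge1$. This at most doubles $n$, so $n\le2Q^2/\Lambda$ and $J\le3\ell$. Put
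$$\beta=\frac1{4J},\qquad\varepsilon_T=\frac T{80Jn}\ge Q^{-2}.$$
Since $\rho p=3\gamma/d$, the hypothesis on $n$ gives
$$\varepsilon_T\ge\frac{c\Lambda}\ell\,T\max\{m\rho^2p^2,\ m^2\rho^6p^2\}.\tag{A.4}$$

### A.6.1 Concentration on one interval

In this subsection, $X_1,\dots,X_T$ are i.i.d. from $P_0$ and $T\le n$. Each function $A_t:\Theta\to[0,2]$ is determined by $X_1,\dots,X_{t-1}$.

For a function $h:\Theta\times[d]\to[-Q^2,Q^2]$, define $b_t(h)\in\mathbb R^d$ and $w(h)$ by
$$b_t(h)_j=\mathbb E_{\theta\sim\nu}[h(\theta,j)A_t(\theta)],\qquad w(h)=\max\Big\{p,\ \sum_j\mathbb E_\nu|h(\theta,j)|\Big\}.$$

**Lemma A.11 (Uniform quadratic variation).** *With probability at least $1-Q^{-20}$, simultaneously for all $h$,*
$$\sum_t\langle b_t(h),X_t\rangle^2\le C\ell\sum_t\|b_t(h)\|^2+C\ell^3w(h)^2.$$

*Proof.* Let $\Omega=\Theta\times[d]\times\{-1,0,1\}$, with uniform measure $\pi$, and let $\kappa=\sqrt{2\log(2n)}$. For a tuple $\omega=((\theta^i,j_i,o_i))_{i\le k}\in\Omega^k$, put
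$$b_t^\omega=\frac1k\sum_{i\le k}o_iA_t(\theta^i)e_{j_i},\qquad N(\omega)=\#\{t:|\langle b_t^\omega,X_t\rangle|>\kappa\|b_t^\omega\|\}.$$
By Hoeffding's inequality, each $t$ is counted with conditional probability at most $1/n$. Hence $\mathbb Ee^{N(\omega)}\le e^2$ for every fixed $\omega$.

Call $a=2^{-i}$, $i\ge0$, a *level* if $a\ge1/(2\sqrt n)$, and let $k_a=\lceil256\kappa^2/a^2\rceil$. There are $O(\ell)$ levels. By Markov's inequality, with probability at least $1-Q^{-20}$,
$$\mathbb E_{\omega\sim\pi^{k_a}}e^{N(\omega)}\le Q^{21}\quad\text{for every level }a.\tag{A.5}$$
Fix data satisfying (A.5), and fix any $h$. Write $b_t=b_t(h)/w(h)$ and $g_t=\langle b_t,X_t\rangle$, so that $|g_t|\le2$.

Let $q$ be the law on $\Omega$ that gives mass $\nu(\theta)|h(\theta,j)|/w(h)$ to $(\theta,j,\operatorname{sign}h(\theta,j))$ and spreads the remaining mass uniformly over the points with $o=0$. Its density with respect to $\pi$ is at most $Q^5$. For $\omega\sim q^k$, the vector $b_t^\omega$ is an average of $k$ independent vectors with mean $b_t$ and $\ell_1$ norm at most $2$. Therefore
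$$\mathbb E_\omega\|b_t^\omega-b_t\|^2\le4/k,\qquad\mathbb E_\omega\langle b_t^\omega-b_t,X_t\rangle^2\le4/k.$$

Let $E_a$ be the set of $t$ with $|g_t|>4\kappa\|b_t\|$ and $a<|g_t|\le2a$. Take $k=k_a$ and $t\in E_a$. With probability at least $1/2$ over $\omega$, both $\kappa\|b_t^\omega-b_t\|$ and $|\langle b_t^\omega-b_t,X_t\rangle|$ are at most $a/4$. In that case
$$|\langle b_t^\omega,X_t\rangle|>\tfrac34|g_t|>\kappa\|b_t^\omega\|,$$
so $t$ is counted by $N(\omega)$. Jensen's inequality and (A.5) give
$$e^{|E_a|/2}\le\mathbb E_{\omega\sim q^{k_a}}e^{N(\omega)}\le Q^{5k_a+21}.$$
Thus $|E_a|\le C\ell^2/a^2$, and each level contributes at most $C\ell^2$ to $\sum_tg_t^2$. Every remaining $t$ has $g_t^2\le16\kappa^2\|b_t\|^2$ or $g_t^2\le1/n$. Summing and multiplying by $w(h)^2$ proves the lemma. ∎

Now define
$$Z_\theta=\sum_{t\le T}A_t(\theta)\big(\varphi_\theta(X_t)-1\big),\qquad Y_\mu=\mathbb E_{\theta\sim\mu}Z_\theta.$$

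**Proposition A.12.** *Let $x=m+20\ell$. There is an event $\mathcal G$ of probability at least $1-2Q^{-20}$ such that, for every fixed law $\mu$ on $\Theta$ with $d\mu/d\nu\le1/\varepsilon_T$,*
$$\Pr\big(\{Y_\mu>\beta/2\}\cap\mathcal G\big)\le2e^{-x}.$$

*Proof.* Write $\varepsilon=\varepsilon_T$, and note that $x\le Cm\ell$. A set of $\nu$-measure at most $Q^{-20}$ has $\mu$-measure at most $Q^{-18}$; we use this several times.

*Step 1: the good event.* Let
$$U(\theta)=\max_{i<j}\Big|\sum_tA_t(\theta)X_t(i)X_t(j)\Big|\le2n.$$
By Azuma's inequality, $\Pr(U(\theta)>C\sqrt{T\ell})\le Q^{-40}$ for each $\theta$. By Markov's inequality, with probability at least $1-Q^{-20}$,
$$\nu\{\theta:U(\theta)>C\sqrt{T\ell}\}\le Q^{-20}.\tag{A.6}$$
Let $\mathcal G$ be the event that (A.6) and the conclusion of Lemma A.11 both hold. It does not depend on $\mu$.

*Step 2: the quadratic forms.* Put $B_t(i,j)=\mathbb E_\mu[A_t(\theta)\theta_i\theta_j]$ for $i\ne j$, and $B_t(i,i)=0$. Then
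$$Y_\mu=\rho\sum_t\sum_{i<j}B_t(i,j)X_t(i)X_t(j).$$
The functions $\theta_i\theta_j$, $i<j$, are orthogonal in $L^2(\nu)$ and have squared norm at most $p^2$. Bessel's inequality gives
$$\sum_{i<j}B_t(i,j)^2\le p^2\,\mathbb E_\nu\Big(A_t\frac{d\mu}{d\nu}\Big)^2\le\frac{4p^2}\varepsilon.\tag{A.7}$$

Let $\pi_i=\mu(\theta_i\ne0)$, and let $H$ consist of the $\lceil2d/s\rceil$ indices with the largest $\pi_i$. Call these indices *heavy* and the others *light*. When $s=2$, every index is heavy.

Put $N_H(\theta)=\sum_{i\in H}|\theta_i|$. Since $|H|p\le3$, we have $\nu(N_H\ge k)\le\binom{|H|}kp^k\le3^k/k!$. Hence
$$\mu(N_H>C\ell)\le Q^{-18},\qquad\mathbb E_\mu N_H\le C\ell,\qquad\mathbb E_\mu N_H^2\le C\ell^2.\tag{A.8}$$
In particular, every light $i$ has $\pi_i\le\mathbb E_\mu N_H/|H|\le C\ell p$.

Call $T$ *short* if $T\rho^2\le c_1\ell^{-7}$, and *long* otherwise. The small constant $c_1$ is fixed in Step 4, before $C_0$. We split $Y_\mu$ into three parts according to the pair $\{i,j\}$, and bound each part by $\beta/6$.

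*Step 3: both indices light.* This part is empty for $s=2$, so we may use $m\gamma/d\le1/\Lambda$. Let $a$ be a unit vector supported on the light indices. Under $\nu$, the signs of $\theta$ are independent given its support. Hoeffding's inequality therefore gives $\langle a,\theta\rangle^2\le C\ell\sum_ia_i^2\theta_i^2$ outside a set of $\nu$-measure $Q^{-20}$. Hence
$$|a^\top B_ta|\le2\,\mathbb E_\mu\Big[\langle a,\theta\rangle^2+\sum_ia_i^2\theta_i^2\Big]\le C\ell\sum_ia_i^2\pi_i+2sQ^{-18}\le C\ell^2p.$$
So the light submatrix of $B_t$ has operator norm at most $C\ell^2p$.

Apply Lemma A.5 conditionally at each $t$, using (A.7), and then Chernoff's bound. With probability at least $1-e^{-x}$, this part of $Y_\mu$ is at most
$$C\rho\Big(\sqrt{xTp^2/\varepsilon}+x\ell^2p\Big)\le C\Big(\frac\ell{\sqrt\Lambda}+\frac{\ell^3}\Lambda\Big)\le\frac\beta6,$$
where we used (A.4).

*Step 4: both indices heavy, $T$ short.* By (A.6) and (A.8), on $\mathcal G$ this part is at most
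$$\rho\,\mathbb E_\mu[N_H^2U]\le C\rho\ell^2\sqrt{T\ell}+2ns^2Q^{-18}\le\frac{C\sqrt{c_1}}\ell+Q^{-13}\le\frac\beta6$$
for small $c_1$.

*Step 5: the remaining pairs.* We first choose an order $\prec$ on $[d]$, depending only on $\mu$, in which the heavy indices come first.

Give each pair $i\ne j$ the weight $p_{ij}=\mu(\theta_i\theta_j\ne0)\le p^2/\varepsilon$. The total weight inside $H$ is at most $C\ell^2$, by (A.8). So any $k$ heavy indices include one whose total weight to the other $k-1$ is at most
$$\min\{kp^2/\varepsilon,\ C\ell^2/k\}\le C\ell p/\sqrt\varepsilon.$$
Place such an index last among them, and repeat on the rest. This orders $H$.

Let $w_i=\sum_{j\in H,\,j\prec i}p_{ij}$. For heavy $i$ we have $w_i\le C\ell p/\sqrt\varepsilon$, and these $w_i$ sum to at most $C\ell^2$. For light $i$, (A.8) gives $w_i=\mathbb E_\mu[|\theta_i|N_H]\le C\ell^2p$. Therefore
$$\sum_{i\in H}w_i^2\le\frac{C\ell^3p}{\sqrt\varepsilon},\qquad\sum_{i\notin H}w_i^2\le C\ell^4dp^2.\tag{A.9}$$

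Let $\mathcal I$ be the set of light indices if $T$ is short, and $[d]$ if $T$ is long. The remaining part of $Y_\mu$ equals $\rho S$, where
$$S=\sum_t\sum_{i\in\mathcal I}X_t(i)\,g_{t,i},\qquad g_{t,i}=\sum_{j\in H,\,j\prec i}B_t(i,j)X_t(j).$$
We have $g_{t,i}=\langle b_t(h_i),X_t\rangle$ for
$$h_i(\theta,j)=\frac{d\mu}{d\nu}(\theta)\,\theta_i\theta_j\mathbf 1\{j\in H,\ j\prec i\},$$
and $w(h_i)=\max\{p,w_i\}$. Apply Lemma A.11 to each $h_i$, and sum using (A.7) and (A.9). On $\mathcal G$,
$$\sum_t\sum_{i\in\mathcal I}g_{t,i}^2\le V:=C\Big(\frac{\ell Tp^2}\varepsilon+\ell^7dp^2+\mathbf 1\{T\text{ long}\}\frac{\ell^6p}{\sqrt\varepsilon}\Big).$$

Reveal the coordinates of each sample in the order $\prec$. Then $g_{t,i}$ is known before $X_t(i)$ is revealed, so $\mathbb E\exp(\lambda S-\frac{\lambda^2}2\sum g_{t,i}^2)\le1$ for every $\lambda$. It follows that
$$\Pr\big(\{S>\sqrt{2xV}\}\cap\mathcal G\big)\le e^{-x}.$$

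For long $T$, (A.4) gives $\varepsilon\ge c\Lambda\ell^{-8}(m\rho^2p)^2$. Also $m\rho^2dp^2=9m\gamma^2/d\le9/\Lambda$. Using (A.4) once more for the first term of $V$,
$$2\rho^2xV\le C\Big(\frac{\ell^3}\Lambda+\frac{\ell^8}\Lambda+\frac{\ell^{11}}{\sqrt\Lambda}\Big)\le\Big(\frac\beta6\Big)^2$$
for large $C_0$. Steps 3 to 5 together prove the proposition. ∎

### A.6.2 Dyadic truncation

By conditioning on its random choices, we may assume that the algorithm is deterministic. We write $P_\theta$ and $P_0$ also for the laws of the whole stream. Conditioning on $M_a=u$ means starting the algorithm in state $u$ at time $a$.

The *dyadic intervals* are the sets $(k2^j,(k+1)2^j]\subseteq(0,n]$. For each $\theta$, we define when a dyadic interval $I=(a,b]$ is *cut*, by induction on its length. For states $u,w$ with $P_0(M_b=w\mid M_a=u)>0$, set
$$R_\theta^I(u,w)=\frac{P_\theta(M_b=w,\ \text{no proper dyadic subinterval of }I\text{ is cut}\mid M_a=u)}{P_0(M_b=w\mid M_a=u)}.$$
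The interval $I$ is cut if $R_\theta^I(M_a,M_b)>1+\beta$.

By construction, the transition kernel of $I$ under $P_\theta$, restricted to paths with no cut in $I$, is at most $1+\beta$ times its kernel under $P_0$. Any prefix $(a,t]$ of a dyadic interval is a disjoint union of at most $J$ maximal dyadic intervals. Multiplying their kernels and using $(1+\beta)^J\le2$ gives
$$P_\theta(M_t=w,\ \text{no dyadic interval inside }(a,t]\text{ is cut}\mid M_a=u)\le2P_0(M_t=w\mid M_a=u).\tag{A.10}$$
In the same way, the two halves of $I$ give $R_\theta^I\le(1+\beta)^2\le2$ whenever $|I|\ge2$.

**Lemma A.13.** *Fix a dyadic interval $I=(a,b]$ of length $T$ and a state $u$, and write $R_\theta=R_\theta^I(u,M_b)$. Then*
$$\mathbb E_{\theta\sim\nu}\,\mathbb E_0\big[R_\theta\mathbf 1\{R_\theta>1+\beta\}\mid M_a=u\big]\le2\varepsilon_T\mathbf 1\{T\ge2\}+2Q^{-10}.$$

*Proof.* Unless marked otherwise, probabilities are under $P_0$ given $M_a=u$.

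Suppose first that $T=1$. Then $R_\theta=\mathbb E[\varphi_\theta(X_b)\mid M_b]$. We have $R\mathbf 1\{R>1+\beta\}\le\frac4\beta(R-1-\beta/2)_+$ for every $R\ge0$. By the inequalities of Jensen and Hoeffding, the expectation is at most
$$\frac4\beta\,\mathbb E(\varphi_\theta-1-\beta/2)_+\le\frac{4s}\beta\Pr\Big(\langle v_\theta,X_b\rangle^2>\frac\beta{3\gamma}\Big)\le\frac{8s}\beta e^{-\beta/(6\gamma)}\le Q^{-10},$$
since $\gamma\le1/\Lambda$.

Now let $T\ge2$. For $a\le t\le b$, let $F_t$ be the event that no proper dyadic subinterval of $I$ contained in $(a,t]$ is cut for $\theta$. Put
$$S_t(\theta)=\mathbb E\Big[\mathbf 1_{F_t}\prod_{a<k\le t}\varphi_\theta(X_k)\ \Big|\ M_t\Big].$$
Then $S_a=1$ and $S_b=R_\theta$, and $0\le S_t\le2$ for $t<b$ by (A.10).

We have $F_t\subseteq F_{t-1}$, and $M_t$ depends only on $(M_{t-1},X_t)$. Therefore $S_t\le\mathbb E[S_{t-1}\varphi_\theta(X_t)\mid M_t]$. Given $M_t$, the state $M_b$ is independent of the samples up to time $t$. Conditioning on $M_b$ thus gives
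$$\mathbb E[S_t\mid M_b]-\mathbb E[S_{t-1}\mid M_b]\le\mathbb E[S_{t-1}(\varphi_\theta(X_t)-1)\mid M_b].$$
Summing over $t\in I$,
$$R_\theta-1\le\mathbb E[Z_\theta\mid M_b],\tag{A.11}$$
where $Z_\theta$ is defined as in Section A.6.1, on the samples of $I$, with $A_t=S_{t-1}$.

For each state $w$, let $W_w=\{\theta:R_\theta^I(u,w)>1+\beta\}$. Let $\mathcal B$ be the set of states with $\nu(W_w)\ge\varepsilon_T$. For $w\in\mathcal B$, put $Y_w=Y_\mu$ with $\mu=\nu(\cdot\mid W_w)$. Each such $\mu$ is nonrandom and has density at most $1/\varepsilon_T$. By (A.11), $\mathbb E[Y_w\mid M_b=w]>\beta$. Since $|Y_w|\le2ns$,
$$\begin{aligned}\beta\Pr(M_b\in\mathcal B)&\le\mathbb E\big[Y_{M_b}\mathbf 1\{M_b\in\mathcal B\}\big]\\&\le\frac\beta2\Pr(M_b\in\mathcal B)+2ns\Pr\big(\exists w\in\mathcal B:\ Y_w>\beta/2\big).\end{aligned}$$
By Proposition A.12, the last probability is at most $2Q^{-20}+2^m\cdot2e^{-x}\le4Q^{-20}$. Hence $\Pr(M_b\in\mathcal B)\le Q^{-10}$.

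Finally, $R_\theta\le2$, so the quantity in the lemma is at most $2\,\mathbb E\nu(W_{M_b})\le2\varepsilon_T+2Q^{-10}$. ∎

*Proof of Theorem 3.6.* Suppose some interval is cut. Choose a cut interval $I=(a,b]$ with the smallest right end, and among those the shortest. Then no dyadic interval inside $(0,a]$ is cut, and no proper dyadic subinterval of $I$ is cut. By (A.10) applied to $(0,a]$ and the definition of $R_\theta^I$, the $P_\theta$-probability that a given $I$ is chosen is at most
$$2\sum_uP_0(M_a=u)\,\mathbb E_0\big[R_\theta^I\mathbf 1\{R_\theta^I>1+\beta\}\mid M_a=u\big].$$
Average over $\theta$, apply Lemma A.13, and sum over $I$. There are fewer than $2n$ intervals, and each of the $J$ lengths $T\ge2$ occurs $n/T$ times. Therefore
$$\mathbb E_\nu P_\theta(\text{some interval is cut})\le4J\cdot\frac1{80J}+8nQ^{-10}\le\frac1{10}.$$
On paths with no cut, apply (A.10) to $(0,n]$. Since $\mathbb E_\nu v_\theta v_\theta^\top=I/d$, we conclude that
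$$\mathbb E_\nu\mathbb E_\theta\langle\hat v,v_\theta\rangle^2\le\frac1{10}+2\,\mathbb E_0\mathbb E_\nu\langle\hat v,v_\theta\rangle^2=\frac1{10}+\frac2d.\qquad∎$$

*Proof of Corollary 3.7.* A successful algorithm has $\mathbb E\langle\hat v,v_\theta\rangle^2\ge9/16>1/10+2/d$. Theorem 3.6 and Lemma A.10 give the lower bound, both in general and for $s$-block matrices. The upper bounds follow from the warm starts of Theorems 3.2 and 3.5, together with $r_{\rm eff}\le d$ and Remark A.9. ∎

*Proof of Corollary 3.8.* An algorithm that finds the pair $\{i,j\}$ with probability $2/3$ can output $e_i$, so that $\mathbb E\langle\hat v,v_\theta\rangle^2\ge1/3>1/10+2/d$. Theorem 3.6 with $\gamma=2\rho/3$ gives the lower bound.

For the upper bound, $T=\widetilde O(\rho^{-2})$ samples suffice to test any pair. Keeping $\widetilde\Omega(m)$ running sums at a time, as in [DS18], uses $\widetilde O(d^2/(m\rho^2))$ samples. When $m$ exceeds $\rho^{-4}$ by a polylogarithmic factor, we can instead split $[d]$ into blocks of size $\widetilde\Omega(m/T)$, and store $T$ fresh samples for each pair of blocks in turn. This uses $\widetilde O(d^2T^3/m^2)=\widetilde O(d^2/(m^2\rho^6))$ samples. ∎
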